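\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\schub}{\mathfrak{S}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Flag}{\mathrm{Flag}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ds}[2]{\big\langle #1\big\rangle_{#2}}

\begin{document}

\title[The permutahedral variety and Euler's identity]{The permutahedral
variety, mixed Eulerian numbers, and Euler's identity for homogeneous
polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nadeau and Tewari wrote each Schubert coefficient $a_w$ of the permutahedral
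variety as a normalized sum of mixed Eulerian numbers over the reduced words
of $w$. They deduced that $a_w$ is positive and has two symmetries. We give a
short proof of their theorem. A dimension count on a Grassmannian shows that
the class of the variety is annihilated by $n-1$ quadrics. Modulo these
quadrics, Euler's identity for a Schubert polynomial is the recursion that
removes the last letter of a reduced word. The same argument works in every
Lie type.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Background}
Let $n\geq 2$, and let $\Flag(n)$ be the variety of complete flags $V_\bullet$
in $\bC^n$. A diagonal matrix $X$ with distinct eigenvalues determines the
\emph{permutahedral variety}
\[
\Perm_n=\{V_\bullet\in\Flag(n)\mid XV_i\subset V_{i+1}\text{ for }1\leq i<n\}.
\]
This Hessenberg variety is smooth and toric, of dimension $n-1$ \cite{DPS}. Its
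class $\tau_n\in H^*(\Flag(n),\bQ)$, which is also the class of the Peterson
variety \cite{AFZ}, has a Schubert expansion
\[
\tau_n=\sum_{w\in S_n'}a_w\,\sigma_{w_ow},
\qquad S_n'=\{w\in S_n\mid \ell(w)=n-1\}.
\]
Answering a question of Harada, Horiguchi, Masuda and Park
\cite[Problem 6.6]{HHMP}, Nadeau and Tewari \cite{NT} showed that no $a_w$
vanishes. They did so through a formula for $a_w$ in terms of Postnikov's mixed
Eulerian numbers $A_c$. Later work gave descriptions of $\tau_n$ of other
kinds, by a parking procedure \cite{NTf} and by degenerations to unions of
Richardson varieties \cite{KSS}.

\subsection{Motivation}
The proof in \cite{NT} has three ingredients. The first is Klyachko's
description \cite{Kly85,Kly95} of the ring $H^*(\Perm_n,\bQ)^{S_n}$, with its
presentation and its squarefree basis. The second is Klyachko's identity, which
writes the restriction of $\sigma_w$ to $\Perm_n$ as a sum over reduced words.
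It is proved by showing that these sums obey Chevalley's rule, through an
induction that rests on a lemma about the Bruhat order \cite[Section 8]{NT}.
The third is Petrov's characterization \cite{Pet} of the $A_c$ by a recurrence.

The third ingredient can be avoided by reading $A_c$ directly as an
intersection number, as in \cite{BST,Hor}. The second is the heart of the
matter, since it is where reduced words enter. Nadeau and Tewari later gave
another proof of it, together with a $q$-analogue \cite{NTq}, by adapting the
Yang--Baxter calculations of Fomin and Stanley \cite{FS} in the nilCoxeter
algebra. The aim of this note is to replace the first ingredient by a dimension
count, and the second by Euler's identity for homogeneous polynomials.

\subsection{Main results}
We prove the main theorem of \cite{NT} in full. The notation is recalled in
Section~\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem 1.1]{NT}}]\label{thm:main}
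Every $w\in S_n'$ satisfies
\begin{equation}\label{eq:main}
a_w=\frac{1}{(n-1)!}\sum_{\bi\in\Red(w)}A_{c(\bi)}.
\end{equation}
Moreover $a_w>0$ and $a_w=a_{w^{-1}}=a_{w_oww_o}$.
\end{theorem}

Put $y_i=x_1+\cdots+x_i$ and $\alpha_i=x_i-x_{i+1}$. The proof consists of two
observations.
\begin{itemize}
\item Each product $y_i\alpha_i$ annihilates $\tau_n$ (Lemma~\ref{lem:vanish}).
\item The divided difference $\dd_i$ is a directional derivative modulo
$\alpha_i$. Hence $\sum_iy_i\dd_i$ is Euler's degree operator modulo the
products $y_i\alpha_i$ (Lemma~\ref{lem:euler}).
\end{itemize}
We need no presentation or basis of any cohomology ring of $\Perm_n$, no rule
for multiplying Schubert classes, and no monomial formula for Schubert
polynomials. Both observations hold for any root system, and they give the
extension of \eqref{eq:main} to other types found in \cite[Section 8]{NT}. This
is Theorem~\ref{thm:types} below.

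The relations $y_i\alpha_i=0$ on $\Perm_n$ are Klyachko's, and annihilators of
products of roots are studied in general in \cite{AHMMS}. The step that we
believe to be new is the use of Lemma~\ref{lem:euler}. The closest earlier
arguments are the following. Hamaker, Pechenik, Speyer and Weigandt \cite{HPSW}
prove Macdonald's reduced word identity with the derivation
$\sum_k\partial/\partial x_k$. Gaetz, Goldin and Knutson \cite{GGK}
exponentiate two derivations to recover a specialization of Klyachko's
identity, in which all the $\alpha_i$ vanish. Nadeau, Spink and Tewari
\cite{NST} derive monomial expansions of Schubert polynomials by repeatedly
rebuilding a polynomial from its divided differences.

\medskip
\noindent\textbf{Outline of the article:}
Section~\ref{sec:prelim} fixes notation and states the facts that we use.
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, and
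Section~\ref{sec:types} carries it over to other types.
Section~\ref{sec:remarks} has two further remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Permutations}
Write $s_i$ for the transposition $(i,i+1)$ and $w_o$ for the longest element
of $S_n$. A permutation $w$ has length $\ell(w)$ and descent set
$\Des(w)=\{i\mid\ell(ws_i)<\ell(w)\}$. The set $\Red(w)$ consists of the words
$\bi=i_1\cdots i_{\ell(w)}$ with $w=s_{i_1}\cdots s_{i_{\ell(w)}}$. We put
$c(\bi)=(c_1,\dots,c_{n-1})$, where $c_j$ is the multiplicity of the letter $j$
in $\bi$. For $w\neq e$, the reduced words of $w$ are obtained by choosing
$i\in\Des(w)$ and appending $i$ to a reduced word of $ws_i$.

\subsection{Cohomology and Schubert polynomials}
The facts in this subsection can be found in \cite[Chapters 2 and 3]{Man}.
Sending $x_i$ to $-c_1(V_i/V_{i-1})$ identifies $H^*(\Flag(n),\bQ)$ with the
quotient of $\bQ[x_1,\dots,x_n]$ by the ideal generated by the symmetric
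polynomials without constant term. Let $D_n=\prod_{a<b}(x_a-x_b)$. The integral
over $\Flag(n)$ of a homogeneous polynomial $F$ of degree $\binom n2$ is
\begin{equation}\label{eq:integral}
\int F=\sum_{v\in S_n}v\cdot\frac{F}{D_n}.
\end{equation}

Let $\dd_if=(f-s_if)/\alpha_i$. The class $\sigma_w$ is represented by the
Schubert polynomial $\schub_w\in\bQ[x_1,\dots,x_{n-1}]$, which is homogeneous
of degree $\ell(w)$. One has $\schub_e=1$ and
\begin{equation}\label{eq:schubert}
\dd_i\schub_w=
\begin{cases}\schub_{ws_i}&\text{if }i\in\Des(w),\\0&\text{otherwise.}\end{cases}
\end{equation}
The bases $(\sigma_w)$ and $(\sigma_{w_ow})$ are Poincar\'e dual, so that
$a_w=\int\tau_n\schub_w$.

\subsection{The class of the permutahedral variety}
By Anderson and Tymoczko \cite{AT}, the class $\tau_n$ is represented by
\begin{equation}\label{eq:class}
\Pi_n=\prod_{a+1<b}(x_a-x_b)=\frac{D_n}{\alpha_1\cdots\alpha_{n-1}}.
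\end{equation}
We recall the standard reason. Let $B\subset GL_n$ be the upper triangular
subgroup, and let $H$ be the space of matrices vanishing below the subdiagonal.
Then $\Perm_n$ is the zero set of the section $gB\mapsto[g,g^{-1}Xg]$ of the
bundle $GL_n\times_B(\mathfrak{gl}_n/H)$, whose Chern roots are the factors of
$\Pi_n$. So it is enough that the section be transverse to zero. Its
nontransverse zeros form a closed set stable under the diagonal torus, which
contains a coordinate flag if it is nonempty. At a coordinate flag the
differential sends a strictly lower triangular matrix $Y$ to $[X',Y]$ modulo
$H$, where $X'$ is diagonal with distinct entries. This map is onto.

\subsection{Mixed Eulerian numbers}\label{sub:mixed}
Let $f$ be homogeneous of degree $n-1$. By \eqref{eq:integral} and
\eqref{eq:class}, its integral against $\tau_n$ is its \emph{divided
symmetrization}, as noted in \cite{NT}:
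\begin{equation}\label{eq:ds}
\int\tau_nf=\ds{f}{n}:=\sum_{v\in S_n}v\cdot\frac{f}{\alpha_1\cdots\alpha_{n-1}}.
\end{equation}
For nonnegative integers $c_1,\dots,c_{n-1}$ with sum $n-1$, the \emph{mixed
Eulerian number} is $A_c=\ds{y^c}{n}$, where
$y^c=y_1^{c_1}\cdots y_{n-1}^{c_{n-1}}$. Thus $A_c=\int\tau_ny^c$.

Let $\Delta_{i,n}$ be the convex hull of the vectors in $\{0,1\}^n$ with $i$
ones. Postnikov's volume formula \cite[Theorem 3.1 and Section 16]{Pos} states
that
\[
(n-1)!\,\Vol\Big(\sum_{i<n}u_i\Delta_{i,n}\Big)
=\Big\langle\Big(\sum_{i<n}u_iy_i\Big)^{n-1}\Big\rangle_n
\qquad(u_i\geq0),
\]
where volume is measured after forgetting the last coordinate. So $A_c/(n-1)!$
is a mixed volume of the hypersimplices $\Delta_{i,n}$. These all have the full
dimension $n-1$, and therefore $A_c>0$. A proof of this inequality without
volumes is given in Section~\ref{sub:positivity}.

\section{The formula for \texorpdfstring{$a_w$}{aw}}\label{sec:proof}

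Let $J$ be the ideal of $\bQ[x_1,\dots,x_n]$ generated by
$y_1\alpha_1,\dots,y_{n-1}\alpha_{n-1}$.

\subsection{Two lemmas}

\begin{lemma}\label{lem:vanish}
If $f\in J$, then $\tau_nf=0$ in $H^*(\Flag(n),\bQ)$.
\end{lemma}

\begin{proof}
Fix $i<n$ and put $E_i=\prod_{a\leq i<b}(x_a-x_b)$. Each factor of $E_i$ other
than $\alpha_i$ occurs in $\Pi_n$, so $y_iE_i$ divides $y_i\alpha_i\Pi_n$. Now
$y_i$ is the first Chern class of $V_i^*$, and $E_i$ is the top Chern class of
$\mathrm{Hom}(V_i,\bC^n/V_i)$. Hence $y_iE_i$ is pulled back from the
Grassmannian of $i$-planes. It vanishes because its degree $i(n-i)+1$ exceeds
the dimension of the Grassmannian.
\end{proof}

\begin{lemma}\label{lem:euler}
If $f\in\bQ[x_1,\dots,x_{n-1}]$ is homogeneous of degree $d$, then
\[
d\cdot f\equiv\sum_{i=1}^{n-1}y_i\,\dd_if\pmod J.
\]
\end{lemma}

\begin{proof}
Write $f_k=\partial f/\partial x_k$, and note that $f_n=0$. The transposition
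$s_i$ replaces $x_i$ by $x_i-\alpha_i$ and $x_{i+1}$ by $x_{i+1}+\alpha_i$. By
Taylor's formula, $\dd_if\equiv f_i-f_{i+1}$ modulo $\alpha_i$. Multiplying by
$y_i$ and summing, we get modulo $J$
\[
\sum_{i=1}^{n-1}y_i\,\dd_if\equiv\sum_{i=1}^{n-1}y_i(f_i-f_{i+1})
=\sum_{k=1}^{n-1}x_kf_k=d\cdot f,
\]
by telescoping and Euler's identity.
\end{proof}

\subsection{The formula, positivity and symmetries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For any $w\in S_n$, Lemma~\ref{lem:euler} and \eqref{eq:schubert} give
\[
\ell(w)\,\schub_w\equiv\sum_{i\in\Des(w)}y_i\,\schub_{ws_i}\pmod J.
\]
Starting from $\schub_e=1$, induction on $\ell(w)$ yields Klyachko's identity
in the form
\begin{equation}\label{eq:klyachko}
\ell(w)!\,\schub_w\equiv\sum_{\bi\in\Red(w)}y^{c(\bi)}\pmod J.
\end{equation}
Now let $w\in S_n'$. Multiply \eqref{eq:klyachko} by $\tau_n$ and integrate. By
Lemma~\ref{lem:vanish} the result is an equality, and it reads
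$(n-1)!\,a_w=\sum_{\bi}A_{c(\bi)}$. This proves \eqref{eq:main}.

The sum is nonempty and its terms are positive, so $a_w>0$. Reading words
backwards maps $\Red(w)$ bijectively to $\Red(w^{-1})$ and preserves $c(\bi)$,
so $a_w=a_{w^{-1}}$.

Finally, replacing each letter $i$ by $n-i$ maps $\Red(w)$ bijectively to
$\Red(w_oww_o)$ and reverses $c(\bi)$. The substitution
$x_k\mapsto-x_{n+1-k}$ induces an automorphism of $H^*(\Flag(n),\bQ)$. It fixes
$\Pi_n$, and it sends $y_i$ to $y_{n-i}$ because $y_n=0$ in cohomology. It
preserves integrals since it fixes $D_n$, which spans the top degree. Thus
$A_c=\int\tau_ny^c$ is unchanged when $c$ is reversed, and $a_w=a_{w_oww_o}$.
\end{proof}

\begin{example}
The permutation $w=3214\in S_4'$ has reduced words $121$ and $212$, and
$\schub_w=x_1^2x_2$. Here \eqref{eq:klyachko} is the identity
\[
6x_1^2x_2=y_1^2y_2+y_1y_2^2-(2x_1-x_2)\,y_1\alpha_1.
\]
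Hence $a_w=(A_{(2,1,0)}+A_{(1,2,0)})/6=(2+4)/6=1$.
\end{example}

\section{The numbers \texorpdfstring{$a_w$}{aw} in other types}\label{sec:types}

\subsection{Notation and statement}
Let $G\supset B\supset T$ be a connected complex reductive group, a Borel
subgroup and a maximal torus. Let $\Phi$ be the root system, with positive
roots $\Phi^+$, simple roots $\alpha_1,\dots,\alpha_r$, fundamental weights
$\omega_1,\dots,\omega_r$ and Weyl group $W$. The closure $X(\Phi)$ of a
generic $T$-orbit in $G/B$ has class
\[
[X(\Phi)]=\sum_{\ell(w)=r}a_w^\Phi\,\sigma_{w_ow}.
\]

By \cite{BGG}, the map $\omega_i\mapsto\sigma_{s_i}$ presents $H^*(G/B,\bQ)$ as
a quotient of $\bQ[\omega_1,\dots,\omega_r]$. The classes $\sigma_w$ have
homogeneous representatives $\schub_w$ of degree $\ell(w)$ that satisfy
$\schub_e=1$ and \eqref{eq:schubert}, where again $\dd_i=(1-s_i)/\alpha_i$.
Formula \eqref{eq:integral} holds with $W$ and $\prod_{\beta\in\Phi^+}\beta$ in
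place of $S_n$ and $D_n$. Let $\Pi_\Phi$ be the product of the nonsimple
positive roots. For $f$ homogeneous of degree $r$ we then have
\[
\int\Pi_\Phi f=\ds{f}{\Phi}:=\sum_{v\in W}v\cdot\frac{f}{\alpha_1\cdots\alpha_r}.
\]

Let $\Delta_i^\Phi$ be the convex hull of $W\omega_i$, and give volume $1$ to
the parallelepiped spanned by the simple roots. The mixed $\Phi$-Eulerian
number $A_c^\Phi$ is $r!$ times the mixed volume of the $\Delta_i^\Phi$ taken
with multiplicities $c_i$. Postnikov's volume formula
\cite[Sections 4 and 18]{Pos} says that $A_c^\Phi=\ds{\omega^c}{\Phi}$.

\begin{theorem}[{\cite[Section 8]{NT}}]\label{thm:types}
If $w\in W$ has length $r$, then
\[
a_w^\Phi=\frac1{r!}\sum_{\bi\in\Red(w)}A^\Phi_{c(\bi)}=a^\Phi_{w^{-1}}.
\]
If $\Phi$ is irreducible, then $a_w^\Phi>0$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:types}}
We first check the analogue of \eqref{eq:ds}. The $W$-translates of the open
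cell around the base point cover $G/B$. The one centred at $vB$ is an affine
space on which $T$ acts with weights $-v\beta$, for $\beta\in\Phi^+$. A generic
point has no zero coordinate in any of these charts. Since each positive root
is a sum of simple roots, $X(\Phi)$ is in each chart the graph of a monomial
map in the $r$ coordinates indexed by simple roots. So $X(\Phi)$ is smooth, and
its fixed points are the $vB$, with tangent weights
$-v\alpha_1,\dots,-v\alpha_r$. The line bundle of class $\omega_i$ has weight
$-v\omega_i$ at $vB$. The localization formula \cite{AB} now gives
$\int_{X(\Phi)}f=\ds{f}{\Phi}$, and so
\[
a_w^\Phi=\int\Pi_\Phi\schub_w,\qquad A_c^\Phi=\int\Pi_\Phi\,\omega^c.
\]

Let $J$ be the ideal generated by the products $\omega_i\alpha_i$. Let $E_i$ be
the product of the positive roots that involve $\alpha_i$, so that $E_i$
divides $\alpha_i\Pi_\Phi$. Let $P_i$ be the maximal parabolic subgroup
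attached to $\omega_i$. Both $\omega_i$ and $E_i$ are pulled back from $G/P_i$,
where $E_i$ is the top Chern class of the tangent bundle. Hence $\omega_iE_i=0$
in cohomology, and $J$ annihilates the class of $\Pi_\Phi$.

The reflection $s_i$ replaces $\omega_i$ by $\omega_i-\alpha_i$ and fixes the
other $\omega_j$. Thus $\dd_if\equiv\partial f/\partial\omega_i$ modulo
$\alpha_i$, and Euler's identity gives $d\cdot f\equiv\sum_i\omega_i\dd_if$
modulo $J$ for $f$ homogeneous of degree $d$. As before, we obtain
\eqref{eq:klyachko} with $\omega$ in place of $y$. Multiplying by $\Pi_\Phi$
and integrating proves the formula, and reversing words proves the symmetry.

If $\Phi$ is irreducible, then $W$ acts irreducibly on the real span of $\Phi$.
Each $\Delta_i^\Phi$ then has dimension $r$, so all $A_c^\Phi$ are positive,
and so is $a_w^\Phi$.\qed

\medskip
Irreducibility cannot be dropped from the last assertion. In type
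$A_2\times A_1$ we have $X(\Phi)=\Perm_3\times\mathbb{P}^1$. If $w$ is the
longest element of the first factor, then $\ell(w)=3=r$, and $a_w^\Phi=0$
because $\Perm_3$ is a surface.

\section{Further remarks}\label{sec:remarks}

\subsection{}\label{sub:positivity}
Volumes entered the proof of Theorem~\ref{thm:main} only through the inequality
$A_c>0$. This also follows from Lemma~\ref{lem:vanish}, by a rewriting rule
that appears in \cite{BST,Hor,NTq}. In cohomology we have $y_0=y_n=0$ and
$\alpha_k=2y_k-y_{k-1}-y_{k+1}$. Let $K$ be a proper subset of
$\{1,\dots,n-1\}$, and put $z=\tau_n\prod_{k\in K}y_k$. Given $i\in K$, let
$a<i<b$ be the nearest elements of $\{0,\dots,n\}\setminus K$ on either side.
By Lemma~\ref{lem:vanish}, $z\alpha_k=0$ for $a<k<b$. So $zy_a,\dots,zy_b$ is
an arithmetic progression, and
\[
(b-a)\,zy_i=(b-i)\,zy_a+(i-a)\,zy_b.
\]
Since $K$ is proper, at least one of $a,b$ lies in $\{1,\dots,n-1\}$.
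Multiplying in the factors of $y^c$ one at a time, we find that
$\tau_ny^c=p_c\,\tau_ny_1\cdots y_{n-1}$ for some $p_c>0$. Hence all the $A_c$
have the same sign. They are positive because
$\int\tau_n(y_1+\cdots+y_{n-1})^{n-1}$ is the degree of $\Perm_n$ in the
Pl\"ucker embedding of $\Flag(n)$.

\subsection{}
The congruence \eqref{eq:klyachko} holds between polynomials, so it can be
evaluated at any common zero of $J$. At $x_1=\cdots=x_n=1$ we have $\alpha_i=0$
and $y_i=i$, and we recover Macdonald's identity \cite[(6.11)]{Mac}:
\[
\ell(w)!\,\schub_w(1,\dots,1)=\sum_{\bi\in\Red(w)}i_1i_2\cdots i_{\ell(w)}.
\]
That the identities of Klyachko and Macdonald have a common lift was discovered
in \cite{NTq}. Lemma~\ref{lem:euler} shows that this lift, at $q=1$, is Euler's
identity applied $\ell(w)$ times.

\end{document}
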